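# Strong approximation at the Komlós–Major–Tusnády rate under multiplicative censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Vardi's multiplicative censoring model, a lifetime distribution $G$ is estimated from $m$ complete observations and $n$ observations that have each been multiplied by an independent uniform variable. Let $k=m+n$, and let $\hat G$ solve the nonparametric score equation. Asgharian, Carone and Fakoor [*Ann. Statist.* **40** (2012) 159–187] approximated $\sqrt k(\hat G-G)$ by Gaussian processes at a rate slower than $k^{-1/4}$, under conditions on both tails of $G$. We show that $\hat G-G$ differs from its linearization by at most $C(\log k)/m$, with exponential tails. The bound holds on the whole half-line, for every $G$, every solution and all sample sizes, and $C$ is an absolute constant. When $m/k$ stays away from zero, it yields a strong approximation at the rate $k^{-1/2}\log k$. We prove that this rate is optimal for every continuous $G$. We also show that kernel density estimators based on $\hat G$ are strongly uniformly consistent under the bandwidth condition known for complete data.

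## 1. Introduction

In the multiplicative censoring model of Vardi [11], one observes a sample $X_1,\dots,X_m$ from a distribution $G$ on $(0,\infty)$, together with an independent sample $Y_1,\dots,Y_n$. Each $Y_j$ is the product of a draw from $G$ and an independent standard uniform variable. Its distribution $F$ therefore has density
$$f(t)=\int_{(t,\infty)}z^{-1}\,dG(z),\qquad t>0 .$$
The same likelihood occurs in renewal theory, in exponential deconvolution and in prevalent cohort studies; see [11] and [2].

Vardi and Zhang [12] proved consistency, weak convergence and efficiency of the nonparametric maximum likelihood estimator, by writing its error as the solution of a linear equation. Van der Vaart [10] treated more general mixtures. The closest work to ours is that of Asgharian, Carone and Fakoor [1], whose strong approximation is, to our knowledge, the best available. They assume that $m/k$ has a positive limit, and that $G$ is continuous, has bounded support and satisfies power conditions at both ends. They consider solutions with no mass near the origin. Their Theorem 1 gives an error of order
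$$k^{-a}(\log k)^{3/2}(\log\log k)^{1/2}$$
on an interval that stops short of the upper endpoint, where $a<1/4$ depends on the tails of $G$. They ask whether the exponent $1/4$ can be exceeded.

The benchmark is the rate $k^{-1/2}\log k$ obtained for complete data by Komlós, Major and Tusnády [6], henceforth KMT. For the Kaplan–Meier estimator it was reached, away from the right tail, by Burke, Csörgő and Horváth [3] and by Major and Rejtő [7]. Csörgő [5] gave assumption-free versions up to large order statistics. Shi, Chen and Zhou [8] obtained a strong representation for a different, explicit estimator under length-biased sampling. Vardi's estimator has no closed form, and these results do not apply to it.

We obtain the KMT rate under multiplicative censoring, on the whole half-line and with no condition on $G$. As in [7], we first linearize the estimator and then embed the linear term. The linear operator is that of [12]. The new ingredient is an exact description of the remainder: it is driven by a single integral $\int\beta\,d\delta$, where $\beta$ and $\delta$ are two error processes whose product is controlled by a maximum principle. All constants are absolute, so the results also apply when $m/k\to0$.

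Section 2 sets up the equations. Section 3 contains the strong approximation, its optimality and a modulus of continuity. Section 4 treats kernel density estimators, and Section 5 contains closing remarks. Proofs are given in the Appendix.

## 2. Preliminaries

Throughout, $G$ is an arbitrary distribution on $(0,\infty)$ with upper endpoint $\tau\le\infty$. We take $m,n\ge1$ and write $p=m/k$ and $q=n/k$. The letters $c,C$ denote positive absolute constants, and $\asymp$ denotes equality up to such constants. The supremum norm is $\|\cdot\|$. The increment of a function $v$ over an interval $I$ is $v(I)$.

Let $G_m$ and $F_n$ be the two empirical distribution functions, and put
$$M=pG_m,\qquad N=qF_n,\qquad S_1=M-pG,\qquad S_2=N-qF .$$
Let $\hat G$ be a distribution carried by the observed values, and define $\hat f$ and $\hat F$ from $\hat G$ as $f$ and $F$ are defined from $G$. We call $\hat G$ a *solution* of the score equation if $\hat f(Y_j-)>0$ for all $j$ and
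$$d\hat G=dM+t^{-1}A\,d\hat G,\qquad A(t)=\int_{(0,t]}\frac{dN(y)}{\hat f(y-)} .\tag{2.1}$$
The maximum likelihood estimator is a solution [11].

For bounded Borel functions on $(0,\tau)$, define the contractions
$$\mathcal Pv(t)=f(t)\int_{(0,t]}v\,d(1/f),\qquad \mathcal Qv(t)=t\int_t^\tau v(z)z^{-2}\,dz .$$
The operator of [12] and [1] is $\mathcal F=p\mathcal I+q\mathcal P\mathcal Q$. It is invertible by Lemma 1 below. We write
$$\mathcal L(\Sigma_1,\Sigma_2)=\mathcal F^{-1}(\Sigma_1+\mathcal P\Sigma_2),\qquad u=\hat G-G,\qquad u^0=\mathcal L(S_1,S_2).$$
Thus $u^0$ is the linearization of $u$, a sum of $k$ independent centered processes. All error processes are zero outside $(0,\tau)$.

**A change of parameter.** We make all functions continuous, in two steps. First, put $x(t)=[F(t)+G(t)]/2$. Its inverse $t(x)$, $0<x<1$, is continuous because $F$ is strictly increasing on $(0,\tau)$. We regard $t$ and $F$ as functions of $x$ and set $G=2x-F$ and $f=\int_x^1dG/t$. An atom of $G$ becomes an interval on which $t$ is constant. The $X_i$ equal to that atom are placed independently and uniformly in this interval, and they share its $\hat G$-mass equally. The data remain independent samples from $G$ and $F$, and are now almost surely distinct.

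Second, for pathwise calculations, we insert at each observation an interval on which $t,f,F,G$ are constant. Across it the jumps are made linearly: first those of $N$ and $A$, then those of $M$, $\hat f$ and $\hat G$. We still call the parameter interval $(0,1)$.

The operators are defined by the same formulas in the new parameter. The function $\mathcal Qv$ depends only on the values of $v$ at the original points, and it is constant wherever $t$ is. Hence solutions of $\mathcal Fv=W$ in the two parametrizations correspond, and $u$ and $u^0$ are unchanged at the original points.

**The basic equations.** Put
$$s=\log t,\qquad \ell=-\log f,\qquad T=tf=F-G .$$
Then $dF=T\,ds$, $dG=T\,d\ell$ and $0<T\le1$. Moreover $s(0+)=-\infty$ and $\ell(1-)=\infty$. With $B=t-A$, equation (2.1) becomes
$$\hat f\,dA=dN,\qquad -B\,d\hat f=dM.\tag{2.2}$$
Our two error processes are
$$\beta=B-pt,\qquad \delta=\hat f-f,\qquad\text{with}\quad\beta(0+)=\delta(1-)=0 .$$
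By (2.2), $V:=B\hat f$ equals $\hat F-M-N$. The function $\Delta=\hat F-F$ satisfies $\Delta-u=t\delta$ and $d\Delta=(\Delta-u)\,ds$. It vanishes at $1$, so $\Delta=\mathcal Qu$. Also,
$$u-S_1-S_2=V-pT-t\delta,\qquad V-pT=f\beta+B\delta .\tag{2.3}$$

We say that a pair $(v,D)$ solves $\mathcal S(\Sigma_1,\Sigma_2)$ on an interval if
$$dD=(D-v)\,ds,\qquad p\,dv=d\Sigma_1-(qD+pv-\Sigma_1-\Sigma_2)\,d\ell$$
there. Since $d\mathcal Pv=(v-\mathcal Pv)\,d\ell$, the pair $v=\mathcal L(\Sigma_1,\Sigma_2)$, $D=\mathcal Qv$ solves this system.

Let $J$ be any primitive of $\beta\,d\delta$. The second equation in (2.2) gives $p\,du=dS_1+dJ-f\beta\,d\ell$. From (2.3), $f\beta=q\Delta+pu-S_1-S_2-\beta\delta$. Subtracting the system for $u^0$, we find that
$$\big(u-u^0,\ \mathcal Q(u-u^0)\big)\ \text{ solves }\ \mathcal S(J,\ \beta\delta-J).\tag{2.4}$$

## 3. Approximation of the empirical process

### 3.1. Strong approximation

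We begin with two facts about the linear problem. Invertibility of $\mathcal F$, with the bound $2/p^2$, is due to [12].

**Lemma 1.** *The operator $\mathcal F$ is invertible on the bounded Borel functions, and $\|\mathcal F^{-1}\|\le2/p$. For each $x$, the map $v\mapsto\mathcal F^{-1}v(x)$ is integration against a signed measure of total variation at most $2/p$.*

Put $d\pi=ds/(pT)$ and
$$\Pi^+(x,b)=\int_x^b\pi([x,z])\,dG(z),\qquad \Pi^-(a,x)=\int_a^x\pi([z,x])\,dG(z).$$

**Lemma 2.** *Let $(v,D)$ solve $\mathcal S(\Sigma_1,\Sigma_2)$ on $[a,b]\subset(0,1)$, where $\Sigma_1,\Sigma_2$ are continuous, of bounded variation and bounded in absolute value by $\epsilon$. Then, for $x\in[a,b]$,*
$$|v(x)|\le\frac{8\epsilon}p+\max\left\{\frac{|v(a)|}{1+\Pi^-(a,x)},\ \frac{|v(b)|}{1+\Pi^+(x,b)}\right\}.$$

Fix $\xi\ge0$ and set
$$\lambda=C_0(\log k+\xi)/k,$$
where $C_0$ is a sufficiently large absolute constant. The other constants in the lemmas do not depend on $C_0$. Let $(\Lambda_k,\Lambda,w)$ stand for either $(N,qF,f)$ or $(M,pG,pt)$, and write $\Lambda h=\int h\,d\Lambda$.

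**Lemma 3.** *There is an event $\Omega_1$ of probability at least $1-e^{-\xi}/3$ on which, for both triples,*
$$|\Lambda_kh-\Lambda h|\le\sqrt{\lambda\,\Lambda h^2}+\lambda$$
*for every $h=\mathbb I_I\,\varphi(\eta/w)$. Here $I$ is any interval, $\eta>0$, and $\varphi(\gamma)$ is one of $1$, $\gamma/(1+\gamma)$, $\gamma\wedge1$ and $(\gamma\wedge1)^2$.*

The next lemma is the maximum principle for the nonlinear equations.

**Lemma 4.** *On $\Omega_1$, every solution has the following properties.*

*(a) If $B(y)<0$ and $z<y$ is the last zero of $B$ before $y$, then*
$$V(y)\ge\delta(y)[t(y)-t(z)]-5\lambda/p .$$

*(b) Everywhere, $|\delta|\min(|\beta|,pt)\le40\lambda$ and $\beta|\delta|\le40\lambda$.*

We now introduce a deterministic local scale. Starting from $1/2$ and working in both directions, divide $(0,1)$ into consecutive closed *cells* $I_j$, $j\in\mathbb Z$, such that $\sigma_j=s(I_j)$ and $\rho_j=\ell(I_j)$ satisfy
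$$\max(\sigma_j,\ \rho_j,\ \sigma_j\rho_j/p)=1 .$$
Let $\theta_j=\max(\sigma_j,p)$, which lies in $[p,1]$. Then
$$\sigma_j\le\theta_j,\ \text{with equality if }\theta_j>p;\qquad \rho_j\le p/\theta_j,\ \text{with equality if }\theta_j<1 .$$
Let $t_j,f_j,T_j$ be the values of $t,f,T$ at the left end of $I_j$. These three functions vary by at most a factor $e$ on the cell. Hence $F(I_j)\asymp T_j\sigma_j$ and $G(I_j)\asymp T_j\rho_j$. We call $I_j$ *good* if
$$p^2T_j/\theta_j\ge\kappa\lambda,\tag{3.1}$$
and *bad* otherwise. On a good cell we also have $T_j\theta_j\ge pT_j\ge\kappa\lambda$.

**Lemma 5.** *The absolute constant $\kappa\ge1$ can be chosen so that, on $\Omega_1$, every solution has the following properties.*

*(a) On every cell, $|u-S_1-S_2|\le C\big(\sqrt{\lambda T_j/\theta_j}+\lambda/p\big)$.*

*(b) On every good cell, $|\beta|\le pt/2$, $|\delta|\le f/2$ and $|\beta|\le C\sqrt{\lambda T_j\theta_j}/f_j$.*

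On bad cells the bound in (a) is at most $C\lambda/p$. The linear term obeys the same bound there.

**Lemma 6.** *On $\Omega_1$, outside an event of probability at most $e^{-\xi}/3$, we have $|u^0-S_1-S_2|\le C\lambda/p$ on all bad cells.*

On good cells we shall apply Lemma 2 to (2.4). The last two lemmas provide what is needed for this.

**Lemma 7.** *There are at most $Ck$ good cells. Suppose that $[a,b]$ is covered by good cells, and that $\Pi^-(a,x)\le1$ and $\Pi^+(x,b)\le1$ for some $x\in[a,b]$. Then $[a,b]$ meets at most $C_1\log k$ cells, where $C_1$ is absolute.*

**Lemma 8.** *On $\Omega_1$, outside an event of probability at most $e^{-\xi}/3$, every solution satisfies $|\int_I\beta\,d\delta|\le C\lambda$ for every interval $I$ covered by at most $C_1\log k$ consecutive good cells.*

**Theorem 1.** *There is an absolute constant $C$ such that, for all $G$, $m$, $n$ and $\xi\ge0$, the following holds with probability at least $1-e^{-\xi}$. Every solution $\hat G$ satisfies*
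$$\|\hat G-G-u^0\|\le C\,\frac{\log k+\xi}{m}.$$

Given independent Brownian bridges $\mathbb B_{X,m}$ and $\mathbb B_{Y,n}$, define the Gaussian process
$$U^0_{m,n}=\mathcal L\big(\sqrt p\,\mathbb B_{X,m}\circ G,\ \sqrt q\,\mathbb B_{Y,n}\circ F\big).$$

**Theorem 2.** *For every $G$, the observations and two independent sequences of Brownian bridges can be defined on one probability space so that the following holds. For all $m$, $n$ and $\xi\ge0$, with probability at least $1-e^{-\xi}$, every solution satisfies*
$$\big\|\sqrt k(\hat G-G)-U^0_{m,n}\big\|\le\frac Cp\cdot\frac{\log k+\xi}{\sqrt k},$$
*where $C$ is absolute. In particular, the left side is almost surely $O(p^{-1}k^{-1/2}\log k)$ as $k\to\infty$, uniformly over $m+n=k$.*

**Remark 1.** In [1] the Gaussian process is defined with a limit $p_0$ in place of $p$, under the assumption $p-p_0=O(\sqrt{\log\log k/k})$. By Lemma 1, this substitution changes $\mathcal F^{-1}$ by at most $8|p-p_0|/(pp_0)$ in norm. The bridges are almost surely $O(\sqrt{\log k})$. For $0<p_0<1$, the process therefore changes by $o(k^{-1/2}\log k)$, and Theorem 2 holds for the process of [1] as well. For $p_0=1$, the change is $O(\sqrt{q\log k})$, which is still of smaller order than the bound in [1].

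### 3.2. Optimality of the rate

The lower bound applies to any monotone estimator. It rests on the large increments of Brownian motion, as does the classical lower bound for complete data; see [4], Chapter 4.

**Theorem 3.** *Let $m\to\infty$, and assume one of the following:*

*(a) $G$ is fixed and continuous, and $m/k^{3/4}\to\infty$;*

*(b) $G$ is uniform on $[1,1+k^{-6}]$, and $n$ is arbitrary.*

*Let $U$ have the law of $U^0_{m,n}$, and let $\tilde G$ be any random nondecreasing function on the same probability space. Then, with probability tending to one,*
$$\big\|\sqrt k(\tilde G-G)-U\big\|\ge\frac1{16p}\cdot\frac{\log m}{\sqrt k}.$$

Under (a), Theorem 2 thus gives the exact order for each continuous $G$. By (b), as a bound uniform in $G$ it is sharp whenever $m$ is at least a fixed positive power of $k$.

### 3.3. Global modulus of continuity

The increments of $\hat G$ satisfy the usual bound for an empirical distribution function based on $m$ observations.

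**Theorem 4.** *For all $G$, $m$, $n$ and $\xi\ge0$, with probability at least $1-e^{-\xi}$, every solution and every interval $I$ satisfy*
$$|\hat G(I)-G(I)|\le C\left(\sqrt{\frac{G(I)(\log k+\xi)}m}+\frac{\log k+\xi}m\right).$$

## 4. Asymptotic behavior of kernel density estimators

Let $K$ be a continuous kernel supported on $[-1,1]$, with integral one and total variation $V_K<\infty$. For a bandwidth $h=h_{m,n}$, put
$$\hat g(t)=\frac1h\int K\Big(\frac{t-y}h\Big)\,d\hat G(y),\qquad \Gamma(t)=\frac1h\int U^0_{m,n}(t-hv)\,dK(v).$$
Let $g_h$ be defined like $\hat g$, with $G$ in place of $\hat G$.

**Theorem 5.** *Almost surely, the following hold for all large $k$ and all solutions.*

*(a) On the probability space of Theorem 2, $\|\sqrt k(\hat g-g_h)-\Gamma\|\le CV_K\log k/(ph\sqrt k)$.*

*(b) If $G$ has a bounded density $g$, then*
$$\|\hat g-g_h\|\le CV_K\left(\sqrt{\frac{\|g\|\log k}{mh}}+\frac{\log k}{mh}\right).$$

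*Consequently, if $g$ is uniformly continuous on $\mathbb R$, $h\to0$ and $mh/\log k\to\infty$, then $\|\hat g-g\|\to0$ almost surely.*

When $p$ stays away from zero, the last condition is Silverman's [9] condition $kh/\log k\to\infty$ for complete data. The consistency theorem of [1] requires $h$ to be larger than $k^{-3/4}$.

## 5. Closing remarks

(1) The upper bound in Theorem 2 contains $\log k$, and the lower bound in Theorem 3 contains $\log m$. They differ in order only when $m$ grows more slowly than every power of $k$. We have not determined the exact logarithmic factor in that range.

(2) Right-censored length-biased data lead to the same score equation, but to a different sampling distribution; see [2] and Section 6 of [1]. Our theorems concern the multiplicative censoring model, and we make no claim about that setting.

## Appendix: Proofs of main results

**Proof of Lemma 1.** Let $\mathcal Fv=W$ with $v$ bounded and $\|W\|\le1$. Put $D=\mathcal Qv$ and $E=\mathcal PD$. Then
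$$dE=(D-E)\,d\ell,\qquad p\,dD=(pD+qE-W)\,ds .$$
Suppose that $E(x_0)>1$. Let $(a,x_0]$ be the maximal interval ending at $x_0$ on which $E>1$. If $D\le1$ throughout it, then
$$\frac{E(x_0)}{f(x_0)}=\frac{E(a)}{f(a)}+\int_a^{x_0}D\,d(1/f)\le\frac1{f(x_0)},$$
where the first term is absent if $a=0$. This is impossible, so $D$ and $E$ both exceed one at some point $x_1$.

To the right of $x_1$, while both exceed one, $D$ is nondecreasing, and hence $E\ge\min\{D(x_1),E(x_1)\}$. So both exceed one on all of $[x_1,1)$. There $v=(W-qE)/p<1$, which contradicts $\mathcal Qv(x_1)>1$. By symmetry $\|E\|\le1$, and so $\|v\|\le2/p$.

The same estimate holds for $(1-\vartheta)\mathcal I+\vartheta\mathcal P\mathcal Q$ for all $\vartheta\in[0,q]$. Moving $\vartheta$ from $0$ to $q$ in steps smaller than $p/4$, and using a Neumann series at each step, we see that $\mathcal F^{-1}$ exists and is a norm limit of polynomials in $\mathcal P\mathcal Q$. Each such polynomial is given by a kernel of signed measures, which proves the last assertion. ∎

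**Proof of Lemma 2.** Suppose first that $\Sigma_1=\Sigma_2=0$, and put $\chi=-(qD+pv)/(pT)$. Since $dT=T(ds-d\ell)$, the system becomes
$$dv=\chi\,dG,\qquad d\chi=v\,d\pi .$$
We may assume $v(x)>0$. If $\chi(x)\ge0$, both functions are nondecreasing on $[x,b]$, and $v(b)\ge v(x)[1+\Pi^+(x,b)]$. If $\chi(x)\le0$, the same argument run to the left gives $v(a)\ge v(x)[1+\Pi^-(a,x)]$.

In general, extend $\Sigma_1$ and $\Sigma_2$ by constants outside $[a,b]$, and subtract $\mathcal L(\Sigma_1,\Sigma_2)$ from $v$. By Lemma 1, this function has norm at most $4\epsilon/p$. ∎

**Proof of Lemma 3.** Fix the triple and $\varphi$. The map $\eta\mapsto\Lambda\varphi(\eta/w)$ is continuous and nondecreasing, with values in $[0,1]$. Choose $k+1$ values of $\eta\in[0,\infty]$ between which it increases by at most $1/k$. Choose also $k+1$ endpoints between which $\Lambda$ increases by at most $1/k$.

This gives a fixed family of $O(k^3)$ functions with values in $[0,1]$. Every $h$ lies between two members $h^-\le h\le h^+$ with $\Lambda(h^+-h^-)\le3/k$, and then $\Lambda(h^\pm)^2\le\Lambda h^2+6/k$. By Bernstein's inequality, each member $h'$ satisfies
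$$|\Lambda_kh'-\Lambda h'|\le\sqrt{2r\Lambda h'^2/k}+r/k$$
with probability at least $1-2e^{-r}$. Take $r=C(\log k+\xi)$ and use a union bound. ∎

**Proof of Lemma 4.** (a) On $(z,y]$ we have $B<0$, so (2.2) forces $M$ and $\hat f$ to be constant there. Lemma 3 then gives
$$pG((z,y])\le3\lambda,\qquad N((z,y])\le F((z,y])+\frac{5\lambda}{4p}.$$
Moreover, $F((z,y])\le f(y)[t(y)-t(z)]+G((z,y])$. Since $V(z)=0$, we have $V(y)=\hat f(y)[t(y)-t(z)]-N((z,y])$, and (a) follows.

(b) We first derive two comparison inequalities. Both equations in (2.2) have the form
$$d\Lambda_k=(w+z_{\rm in})\,d\hat\alpha,\qquad d\Lambda=w\,d\alpha,\qquad z_{\rm out}=\alpha-\hat\alpha,$$
with $\alpha$ and $\hat\alpha$ nondecreasing. The tuple $(w,\alpha,\hat\alpha,z_{\rm in},z_{\rm out})$ is $(f,qt,A,\delta,\beta)$ for the first equation and $(pt,-f,-\hat f,\beta,\delta)$ for the second. For an interval $I$ and a level $\eta>0$, put
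$$\Phi=\int_I\frac{\eta^2\,d\alpha}{w+\eta},\qquad \Psi=\int_I\frac{\eta^2\,d\alpha}{w}\ \ge\ \Phi .$$
We claim that, on $\Omega_1$,
$$\pm z_{\rm in}\ge\eta\ \text{ on }I\quad\Longrightarrow\quad\pm\eta\,z_{\rm out}(I)\ge\Phi/2-4\lambda,\tag{A.1}$$
$$\pm z_{\rm in}\le\eta\ \text{ on }I\quad\Longrightarrow\quad\pm\eta\,z_{\rm out}(I)\le4\Psi+5\lambda.\tag{A.2}$$
For the lower sign we require $\eta\le w$ on $I$ in (A.1), and $\eta\le w/2$ on $I$ in (A.2).

For the upper sign, let $h=\mathbb I_I\,\eta/(w+\eta)$. Then $\eta\alpha(I)-\Lambda h=\Phi$ and $\Lambda h^2\le\Phi$. We have $\eta\hat\alpha(I)\le\Lambda_kh$ in (A.1), and the reverse inequality in (A.2). Lemma 3 gives both claims.

For the lower sign, let $\gamma=\mathbb I_I\,\eta/w$, so that $\eta\alpha(I)=\Lambda\gamma$ and $\Lambda\gamma^4\le\Lambda\gamma^2=\Psi$. We have $\eta\hat\alpha(I)\ge\Lambda_k(\gamma+\gamma^2)$ in (A.1), and $\eta\hat\alpha(I)\le\Lambda_k(\gamma+2\gamma^2)$ in (A.2). Lemma 3 again gives the claims. For the first equation, the restriction in (A.1) is automatic because $\hat f\ge0$.

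Now suppose that (b) fails at $x$. Then $|\beta(x)|\ge\zeta$ and $|\delta(x)|\ge\eta$ for some $\zeta,\eta>0$ with $\zeta\eta>40\lambda$, where $\zeta\le pt(x)$ if $\beta(x)<0$. Move from $x$ to the right if $\beta(x)$ and $\delta(x)$ have the same sign, and to the left otherwise. Apply (A.1) to the two equations, at levels $\eta/4$ and $\zeta/4$. As long as $|\beta|\ge\zeta/2$ and $|\delta|\ge\eta/2$, the total loss in $|\beta|$ is at most $16\lambda/\eta<\zeta/2$, and the total loss in $|\delta|$ is at most $16\lambda/\zeta<\eta/2$. By continuity, the inequalities $|\beta|>\zeta/2$ and $|\delta|>\eta/2$ persist. The only proviso is that $pt\ge\zeta/4$ when $\beta<0$.

When moving right, the proviso holds throughout, and we contradict $\delta(1-)=0$. When moving left with $\beta>0$, we contradict $\beta(0+)=0$.

In the remaining case, $\beta<-\zeta/2$ and $\delta>\eta/2$ on $[y_0,x]$, where $pt(y_0)=\zeta/4$. Choose $y\in[y_0,x]$ with $pt(y)=\zeta/2$. Then $B<0$ on $[y_0,y]$, and part (a) gives
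$$0\ge V(y)\ge\frac{\eta\zeta}{8p}-\frac{5\lambda}p>0,$$
a contradiction. ∎

**Proof of Lemma 5.** Write $I_j=[a,b]$, $d\mu=q\,dt/f$ and $d\nu=-df/(pt)$. We fix a large absolute constant $c_0$ first, and choose $\kappa$ afterwards.

*Step 1: on every cell,*
$$t|\delta|\le C\big(\sqrt{\lambda T_j/\theta_j}+\lambda/p\big).\tag{A.3}$$
Let $\eta=c_0(\sqrt{\lambda T_j/\theta_j}+\lambda/p)/t_j$ and $\zeta=41\lambda/\eta$, so that $\zeta\le pt_j/2$. Consider an interval $I\subset[a,1)$ on which $|\delta|\ge\eta$. Lemma 4(b) gives $|\beta|<\zeta$ on $I$. By (A.2),
$$|\delta(I)|\le4\zeta\nu(I)+5\lambda/\zeta\le\eta,\qquad\text{provided }\ \nu(I)\le\frac{2f_j}{\theta_jt_j}.$$
The proviso holds for $I\subset I_j$. If $\theta_j\le2p$, it holds for all $I\subset[a,1)$, and then $\delta(1-)=0$ implies $|\delta|\le2\eta$ on the cell.

If $\theta_j>2p$, then $q>1/2$ and $\sigma_j=\theta_j$. For the first equation on $I_j$ at level $\eta$,
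$$\Phi\ge\tfrac14t_j\theta_j\min(\eta^2/f_j,\ \eta)\ge c_0\lambda/4 .$$
If $|\delta|\ge\eta$ on the whole cell, (A.1) would give $c_0\lambda/8-4\lambda\le2\zeta\eta=82\lambda$, which is false. So $|\delta|<\eta$ somewhere on the cell, and again $|\delta|\le2\eta$ on it.

*Step 2: everywhere,*
$$f\beta\le C\sqrt{\lambda T}.\tag{A.4}$$
Fix $x$, and let $\zeta=c_0\sqrt{\lambda t(x)/f(x)}$ and $\eta=41\lambda/\zeta$. On an interval $I\subset(0,x]$ where $\beta\ge\zeta$, Lemma 4(b) gives $|\delta|<\eta$. Since $\mu(I)\le t(x)/f(x)$, (A.2) gives $\beta(I)\le4\eta\mu(I)+5\lambda/\eta\le\zeta$. As $\beta(0+)=0$, it follows that $\beta(x)\le2\zeta$.

*Step 3: proof of (b).* Let $I_j$ be good, and put $\zeta=c_0\sqrt{\lambda T_j\theta_j}/f_j$ and $\eta=41\lambda/\zeta$. By (3.1), for large $\kappa$ we have $\zeta\le pt_j$, and $\eta\le f/2$ on $(0,b]$. Choose $y\le a$ with $pt(y)=\zeta$. On an interval $I\subset[y,b]$ where $|\beta|\ge\zeta$, we have $|\delta|<\eta$. By (A.2),
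$$|\beta(I)|\le4\eta\mu(I)+5\lambda/\eta\le\zeta,\qquad\text{provided }\ \mu(I)\le e^2\theta_jt_j/f_j .\tag{A.5}$$
The proviso holds for $I\subset I_j$, and for all $I\subset[y,b]$ if $\theta_j=1$.

If $\theta_j<1$, then $\rho_j=p/\theta_j$. For the second equation on $I_j$ at level $\zeta$, this gives $\Phi\ge c\,c_0^2\lambda$. As in Step 1, (A.1) rules out $|\beta|\ge\zeta$ on the whole cell. Hence $|\beta|\le2\zeta$ on it.

If $\theta_j=1$, Step 2 bounds $\beta$ from above. Suppose that $\beta(x)<-2\zeta$ for some $x\in I_j$. By (A.5), $\beta<-\zeta$ on $[y,x]$. Thus $B(y)<0$, $|\delta(y)|<\eta$ and $\hat f(y)\ge f_j/2$. Lemma 4(a) gives
$$V(y)\ge-\eta t(y)-5\lambda/p=-46\lambda/p .$$
Since $\lambda/p\le\sqrt{\lambda T_j}$ by (3.1), we obtain $B(y)\ge-92\lambda/(pf_j)\ge-\zeta$. Therefore $\beta(y)\ge-2\zeta$, and $\beta(x)\ge-3\zeta$ by (A.5).

This proves the third bound in (b). Combined with (A.3) and (3.1), it shows that $|\beta|/(pt)$ and $|\delta|/f$ are at most $C\kappa^{-1/2}$ on good cells, with $C$ independent of $\kappa$. We now fix $\kappa$ so that both are at most $1/2$.

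*Step 4: proof of (a).* On a good cell $0\le B\le t$, and the claim follows from (2.3), (A.3) and (b). On a bad cell, $pT$, $\sqrt{\lambda T}$ and $t|\delta|$ are all at most $C\lambda/p$. Where $B\ge0$, (A.4) gives
$$0\le V=pT+f\beta+B\delta\le C\lambda/p .$$
Where $B<0$, Lemma 4(a) gives $0\ge V\ge-C\lambda/p$. The claim again follows from (2.3). ∎

**Proof of Lemma 6.** Put $v=u^0-S_1-S_2$. Fix $x$ in a bad cell $I_j$, and let $\iota=\mathbb I_{(0,x]}$. Let $\phi(z)$ be the mass of $[z,1)$ under the signed measure of Lemma 1, so that $|\phi|\le2/p$. Define the averaging operator
$$R\phi(y)=\frac1{f(y)}\int_y^1\phi\,\frac{dG}t .$$
If $\Sigma_1,\Sigma_2$ are distribution functions of finite signed measures, Fubini's theorem gives
$$\mathcal L(\Sigma_1,\Sigma_2)(x)=\int\phi\,d\Sigma_1+\int R\phi\,d\Sigma_2 .\tag{A.6}$$
So $v(x)$ is a sum of $k$ independent centered variables, each bounded by $C/m$. Its variance is
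$$k^{-1}\big[p\operatorname{Var}_G(\phi-\iota)+q\operatorname{Var}_F(R\phi-\iota)\big].$$

Let $\psi$ be $\phi-\iota$ centered under $G$; then $R\psi$ is centered under $F$. Up to a constant, $R\phi-\iota$ equals $R\psi+\iota'$, where $\iota'=R\iota-\iota=-\iota f(x)/f$. With $\|\cdot\|_G$ and $\|\cdot\|_F$ denoting $L^2$ norms, we have $\|\iota'\|_F^2\le T(x)$. Put
$$\mathcal N^2=p\|\psi\|_G^2+q\|R\psi\|_F^2 .$$
The functions $u_\psi=\int_0^\cdot\psi\,dG$ and $\Delta_\psi=\int_0^\cdot R\psi\,dF$ satisfy $\Delta_\psi-u_\psi=T\,R\psi$ and $\Delta_\psi=\mathcal Qu_\psi$. Hence $\mathcal L(pu_\psi,q\Delta_\psi)=u_\psi$. Substituting this in (A.6) gives
$$\mathcal N^2+q\int\iota'R\psi\,dF=u_\psi(x)-pu_\psi(x)-q\Delta_\psi(x)=-qT(x)R\psi(x).\tag{A.7}$$

We next show that $T(x)|R\psi(x)|\le C\mathcal N\sqrt{T_j/\theta_j}$. Write $\omega=fR\psi=\int_\cdot^1\psi\,dG/t$. If $\theta_j\le2p$, the Cauchy–Schwarz inequality gives $t(x)|\omega(x)|\le\sqrt{T(x)}\,\|\psi\|_G$, which suffices.

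If $\theta_j>2p$, then $q>1/2$ and $F(I_j)\asymp T_j\theta_j$. So at some point of the cell,
$$t_j|\omega|\le\frac{CT_j\|R\psi\|_F}{\sqrt{F(I_j)}}\le C\mathcal N\sqrt{T_j/\theta_j}.$$
The oscillation of $t_j\omega$ on the cell is at most $\|\psi\|_G\sqrt{G(I_j)}\le C\mathcal N\sqrt{T_j/\theta_j}$, and the claim follows.

Now (A.7) gives $\mathcal N^2\le CT_j/\theta_j$. As the cell is bad, $\operatorname{Var}v(x)\le C\lambda/(p^2k)$. By Bernstein's inequality,
$$\Pr\{|v(x)|>C\lambda/p\}\le2e^{-k\lambda}.\tag{A.8}$$

To make this uniform, divide $(0,1)$ into $k$ intervals of $(F+G)$-mass $2/k$. On $\Omega_1$, both $S_1$ and $S_2$ oscillate by at most $3\lambda$ on each of them. Let $a\le x\le b$ lie in one such interval. Subtract the constant $S_1(a)+S_2(a)$ from both $u^0$ and $\mathcal Qu^0$. The resulting pair solves $\mathcal S(S_1-S_1(a),\,S_2-S_2(a))$, so Lemma 2 gives
$$|v(x)|\le\max\{|v(a)|,|v(b)|\}+C\lambda/p .$$
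Within a fixed compact subinterval of $(0,1)$, it therefore suffices to apply (A.8) at the first and last bad point of each of the $k$ intervals. The failure probability is at most $4ke^{-k\lambda}\le e^{-\xi}/3$, whatever the compact subinterval. Let that subinterval increase to $(0,1)$. ∎

**Proof of Lemma 7.** A good cell has $(F+G)(I_j)\ge cpT_j\ge c/k$, which proves the first assertion.

On good cells $c/k\le T\le1$. Since $\log T=s-\ell$, we have $|s(I)-\ell(I)|\le C\log k$ for every interval $I\subset[a,b]$. For $y<z$ we have $T(z)/T(y)\ge e^{-\ell([y,z])}$, and so
$$1\ge\Pi^+(x,b)=\frac1p\iint_{x<y<z<b}\frac{T(z)}{T(y)}\,ds(y)\,d\ell(z)\ge\int_x^b\big(1-e^{-\ell([y,b])}\big)\,ds(y).$$
The part of $[x,b]$ on which $\ell([y,b])\ge1$ thus has $s$-length at most $2$. The rest has $\ell$-length at most $1$. Hence $s([x,b])$ and $\ell([x,b])$ are both at most $C\log k$. This bounds the number of cells in $[x,b]$ with $\sigma_j=1$ or $\rho_j=1$.

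The other cells in $[x,b]$ have $\sigma_j\rho_j=p$. They therefore satisfy $\pi(I_j)G(I_j)\ge c$ and $c\le\pi(I_j)\le Ck^2$. List their $\pi$-masses as $\pi_1,\pi_2,\dots$, moving away from $x$. The bound $\Pi^+(x,b)\le1$ gives
$$\sum_i\frac{\pi_1+\dots+\pi_{i-1}}{\pi_i}\le C .$$
So, with at most $C$ exceptions, adding $\pi_i$ at least doubles the partial sum. This can happen at most $C\log k$ times.

The interval $[a,x]$ is treated in the same way, with $s$ and $\ell$ interchanged. Here one uses $T(z)/T(y)\ge e^{-s([z,y])}$ for $z<y$. ∎

**Proof of Lemma 8.** *Step 1: local noise levels.* On good cells define
$$dW_\beta=-\frac{dS_2}f,\qquad dW_\delta=-\frac{dS_1}{pt},\qquad \mathcal J([a,b])=\int_a^bW_\beta([a,y])\,dW_\delta(y).$$
For a good cell $I_j$, put $\bar\mu=\theta_jt_j/f_j$ and $\bar\nu=1/\bar\mu$. By the definition of the cells and (3.1),
$$\frac{qF(I_j)+\lambda}{f_j^2}\le C\bar\mu,\qquad \frac{pG(I_j)+\lambda}{(pt_j)^2}\le C\bar\nu .\tag{A.9}$$
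Let $\epsilon_j$ be the smallest $\epsilon\ge1/k$ such that, for all intervals $I\subset I_j$,
$$|S_1(I)|\le\sqrt{\epsilon\,pG(I_j)}+\epsilon,\qquad |S_2(I)|\le\sqrt{\epsilon\,qF(I_j)}+\epsilon,\qquad|\mathcal J(I)|\le\epsilon .\tag{A.10}$$
Write $\operatorname{osc}$ for the oscillation on $I_j$. The weights $1/f$ and $1/t$ are monotone. Hence, for $\epsilon\le C\lambda$, the first two bounds in (A.10) and (A.9) imply
$$\operatorname{osc}W_\beta\le C\sqrt{\epsilon\bar\mu},\qquad\operatorname{osc}W_\delta\le C\sqrt{\epsilon\bar\nu}.\tag{A.11}$$

For the moment, replace the two samples by independent Poisson processes with intensities $mG$ and $nF$. The $\epsilon_j$ are then independent. We use the maximal form of Bernstein's inequality: for a deterministic bounded function $h$, with probability at least $1-2e^{-r}$,
$$\sup_z\Big|\int_{a_0}^zh\,d(\Lambda_k-\Lambda)\Big|\le\sqrt{2r\Lambda h^2/k}+\|h\|r/k .$$
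Let $1\le r\le k\lambda$, and let $a_0$ be the left end of $I_j$. Applied with $h=\mathbb I_{I_j}$, this inequality gives the first two bounds in (A.10), and hence (A.11), with $\epsilon=Cr/k$.

Now condition on the $Y$ process, and apply the inequality to the $X$ process with $h=\mathbb I_{I_j}W_\beta([a_0,\cdot])/(pt)$. By (A.9),
$$\sup_{z\in I_j}|\mathcal J([a_0,z])|\le C\operatorname{osc}W_\beta\,\sqrt{r\bar\nu/k}\le Cr/k .$$
The identity
$$\mathcal J([a,b])=\mathcal J([a_0,b])-\mathcal J([a_0,a])-W_\beta([a_0,a])\,W_\delta([a,b])$$
extends this bound to all subintervals. Thus $\Pr(k\epsilon_j>Cr)\le6e^{-r}$ for $1\le r\le k\lambda$. It follows that $\mathrm E\exp\{ck\min(\epsilon_j,\lambda)\}\le C$.

For a run of at most $C_1\log k$ consecutive good cells, independence now gives
$$\Pr\Big\{\sum_j\min(\epsilon_j,\lambda)\ge\lambda\Big\}\le k^Ce^{-ck\lambda}.$$
By Lemma 7 there are at most $Ck^2$ runs. To return to the original model, condition on the two Poisson totals being $m$ and $n$, an event of probability at least $c/k$. For large $C_0$, we conclude that with probability at least $1-e^{-\xi}/3$,
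$$\sum_j\epsilon_j\le\lambda\quad\text{for every such run.}\tag{A.12}$$

*Step 2: one cell.* Assume $\Omega_1$ and (A.12), and fix a solution. On a good cell, $B$ and $\hat f$ are positive by Lemma 5(b). So (2.2) can be written as
$$d\beta=dW_\beta+\delta\,d\hat\mu,\qquad d\delta=dW_\delta+\beta\,d\hat\nu,\qquad d\hat\mu=\frac{dN}{f\hat f},\qquad d\hat\nu=\frac{dM}{ptB}.\tag{A.13}$$
By Lemma 5(b), (A.9) and (A.10),
$$\hat\mu(I_j)\asymp\frac{N(I_j)}{f_j^2}\le C\bar\mu,\qquad\hat\nu(I_j)\asymp\frac{M(I_j)}{(pt_j)^2}\le C\bar\nu .$$
Put $\mathcal E_j=\int_{I_j}(\beta^2\,d\hat\nu+\delta^2\,d\hat\mu)$. We claim that, for every $I=[a,b]\subset I_j$,
$$\Big|\int_I\beta\,dW_\delta\Big|+\Big|\int_I\delta\,dW_\beta\Big|\le C\big(\sqrt{\epsilon_j\mathcal E_j}+\epsilon_j\big).\tag{A.14}$$

By (A.13),
$$\int_I\beta\,dW_\delta=\beta(a)W_\delta(I)+\mathcal J(I)+\int_IW_\delta([y,b])\,\delta(y)\,d\hat\mu(y).$$
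The second term is at most $\epsilon_j$ in absolute value. The third is at most $\operatorname{osc}W_\delta\sqrt{\hat\mu(I_j)\mathcal E_j}\le C\sqrt{\epsilon_j\mathcal E_j}$.

For the first term, (A.10) implies $pG(I_j)\le2M(I_j)+3\epsilon_j$. Hence
$$|W_\delta(I)|\le C\Big(\sqrt{\epsilon_j\hat\nu(I_j)}+\frac{\epsilon_j}{pt_j}\Big).$$
We have $|\beta(a)|\le Cpt_j$. Also, $\operatorname{osc}\beta\le\operatorname{osc}W_\beta+\sqrt{\hat\mu(I_j)\mathcal E_j}$, so that
$$|\beta(a)|\sqrt{\hat\nu(I_j)}\le\sqrt{\mathcal E_j}+\sqrt{\hat\nu(I_j)}\,\operatorname{osc}\beta\le C\big(\sqrt{\mathcal E_j}+\sqrt{\epsilon_j}\big).$$
This gives the required bound for $\int_I\beta\,dW_\delta$.

The other integral is handled symmetrically, using $|\delta|\le f/2$. Its iterated integral equals $W_\beta(I)W_\delta(I)-\mathcal J(I)$, which is at most $C\epsilon_j$ in absolute value. This proves (A.14).

*Step 3: a run of cells.* Let $\mathcal R$ be the union of the cells of a run, and let $\mathcal E=\sum_j\mathcal E_j$. By (A.13),
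$$(\beta\delta)(\mathcal R)=\mathcal E+\int_{\mathcal R}\beta\,dW_\delta+\int_{\mathcal R}\delta\,dW_\beta .$$
Lemmas 4(b) and 5(b) give $|\beta\delta|\le40\lambda$ on good cells. Summing (A.14), and using (A.12) and the Cauchy–Schwarz inequality, we obtain $\mathcal E\le C\sqrt{\lambda\mathcal E}+C\lambda$. Therefore $\mathcal E\le C\lambda$. Finally, for any interval $I\subset\mathcal R$,
$$\Big|\int_I\beta\,d\delta\Big|\le\mathcal E+C\sum_j\big(\sqrt{\epsilon_j\mathcal E_j}+\epsilon_j\big)\le C\lambda .\qquad∎$$

**Proof of Theorem 1.** Work on the event, of probability at least $1-e^{-\xi}$, on which the conclusions of Lemmas 3, 6 and 8 hold. Fix a solution, and put $v=u-u^0$, a bounded function. By Lemmas 5(a) and 6, $|v|\le C\lambda/p$ on bad cells.

Let $x$ lie in a good cell. Let $b\ge x$ be the first point that lies in a bad cell or satisfies $\Pi^+(x,b)=1$. It exists because there are finitely many good cells. Define $a\le x$ in the same way, using $\Pi^-$.

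By Lemma 7, $[a,b]$ is covered by at most $C_1\log k$ consecutive good cells. Take $J=\int_x^\cdot\beta\,d\delta$. On $[a,b]$, Lemma 8 gives $|J|\le C\lambda$, and we have $|\beta\delta|\le40\lambda$. Applying Lemma 2 to (2.4), we get
$$|v(x)|\le C\lambda/p+\max\{C\lambda/p,\ \|v\|/2\}.$$
Taking the supremum over $x$ gives $\|v\|\le C\lambda/p$. Since $\lambda/p=C_0(\log k+\xi)/m$, the theorem follows. ∎

**Proof of Theorem 2.** We use the KMT theorem in the following form ([6]; [4], Theorem 4.4.1). There exist independent uniform variables, with empirical processes $\alpha_r$, and Brownian bridges $\mathbb B_r$, such that for all $r\ge1$ and $z\ge0$,
$$\Pr\big\{\|\alpha_r-\mathbb B_r\|>(C\log r+z)/\sqrt r\big\}\le Ce^{-cz}.$$
Take two independent copies of this construction, and generate the $X_i$ and $Y_j$ by quantile transformation. With probability at least $1-e^{-\xi}/2$,
$$\|\sqrt kS_1-\sqrt p\,\mathbb B_{X,m}\circ G\|+\|\sqrt kS_2-\sqrt q\,\mathbb B_{Y,n}\circ F\|\le C\frac{\log k+\xi}{\sqrt k}.$$
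By Lemma 1, $\|\sqrt k\,u^0-U^0_{m,n}\|$ is at most $2/p$ times this bound. Combine this with Theorem 1, applied with $\xi+\log2$ in place of $\xi$. For the almost sure statement, take $\xi=3\log k$ and apply the Borel–Cantelli lemma over all pairs $(m,n)$. ∎

**Proof of Theorem 3.** Put $Z=k^{-1/2}U$ and $d=\log m/(16m)$. It suffices to show that, with probability tending to one, $G+Z$ decreases by at least $2d$ over some interval. This depends only on the law of $U$. We may therefore take $Z=\mathcal L(\Sigma_1,\Sigma_2)$, with
$$\Sigma_1=p\,m^{-1/2}\,\mathbb B_{X,m}\circ G,\qquad\Sigma_2=\sqrt{q/k}\;\mathbb B_{Y,n}\circ F .$$
Then $\|Z\|=O_P(p^{-1}k^{-1/2})$, and
$$Z-\Sigma_1/p=-p^{-1}\mathcal P(q\mathcal QZ-\Sigma_2).\tag{A.15}$$
Choose $\lfloor1/(2d)\rfloor$ consecutive intervals of $G$-mass $d$ within $\{1/4\le G\le3/4\}$. We claim that the increments of (A.15) over these intervals are uniformly $o_P(d)$.

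In case (a), $T$ is bounded below on this range, and $|d\mathcal Pv|\le2\|v\|\,dG/T$. The increments are therefore $O_P(p^{-2}k^{-1/2})\,d=o_P(d)$.

In case (b), $\mathcal P$ averages only over $t\ge1$. There $|\mathcal QZ|\le k^{-6}\|Z\|$ and $1-F\le k^{-6}$. So (A.15) is uniformly $O_P(k^{-2})=o_P(d)$.

Up to a common term of order $O_P(d)$, the increments of $\mathbb B_{X,m}\circ G$ over these intervals are independent $N(0,d)$ variables. Their minimum is $-(1+o_P(1))\sqrt{2d\log m}$. Thus, with probability tending to one, some increment of $G+Z$ is at most
$$2d-\sqrt{d\log m/m}=-2d .\qquad∎$$

**Proof of Theorem 4.** Work on $\Omega_1$. We may take $I$ compact in the new parameter. Put $\varepsilon=\lambda/p$ and $H=G(I)+\varepsilon$. We must show that $|u(I)|\le C\sqrt{\varepsilon H}$. Lemma 3 gives $G_m(I)\le CH$, and $|S_1(I')|/p\le C\sqrt{\varepsilon H}$ for every interval $I'\subset I$.

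Call $I_j$ *light* if $pT_j/\theta_j\le\kappa H$. Every other cell is good. On such a cell, Lemma 5(b) gives
$$d\hat G=\frac{dG_m}{1+\beta/(pt)},\qquad\frac{|\beta|}{pt}\le\min\Big\{\frac12,\ C\sqrt{\varepsilon/H}\Big\}.$$
Hence $|u(I')|\le C\sqrt{\varepsilon H}$ for every interval $I'\subset I$ covered by cells that are not light.

It remains to bound $u([y,z])$, where $y$ and $z$ are the first and last points of $I$ that lie in light cells, if there are any. At both points, Lemma 5(a) gives $|u-S_1-S_2|\le C\sqrt{\varepsilon H}$. Moreover,
$$F([y,z])\le G(I)+T(z)\le CH/p,$$
so that $|S_2([y,z])|\le C\sqrt{\varepsilon H}$ by Lemma 3. Together with the bound on $S_1$, this gives $|u([y,z])|\le C\sqrt{\varepsilon H}$. ∎

**Proof of Theorem 5.** Integration by parts gives
$$\hat g(t)-g_h(t)=\frac1h\int u(t-hv)\,dK(v),$$
and (a) follows from Theorem 2. Since $\int dK=0$, the right side is also at most $V_Kh^{-1}\sup|u(I)|$, where the supremum is over intervals of length at most $2h$. Theorem 4 with $\xi=3\log k$ and the Borel–Cantelli lemma give (b). Finally, $\|g_h-g\|\to0$ as $h\to0$ when $g$ is uniformly continuous. ∎

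## References

[1] Asgharian, M., Carone, M. and Fakoor, V. (2012). Large-sample study of the kernel density estimators under multiplicative censoring. *Ann. Statist.* **40** 159–187.

[2] Asgharian, M. and Wolfson, D. B. (2005). Asymptotic behavior of the unconditional NPMLE of the length-biased survivor function from right censored prevalent cohort data. *Ann. Statist.* **33** 2109–2131.

[3] Burke, M. D., Csörgő, S. and Horváth, L. (1988). A correction to and improvement of "Strong approximations of some biometric estimates under random censorship." *Probab. Theory Related Fields* **79** 51–57.

[4] Csörgő, M. and Révész, P. (1981). *Strong Approximations in Probability and Statistics.* Academic Press, New York.

[5] Csörgő, S. (1996). Universal Gaussian approximations under random censorship. *Ann. Statist.* **24** 2744–2778.

[6] Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** 111–131.

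[7] Major, P. and Rejtő, L. (1988). Strong embedding of the estimator of the distribution function under random censorship. *Ann. Statist.* **16** 1113–1132.

[8] Shi, J., Chen, X. and Zhou, Y. (2014). The strong representation for the nonparametric estimation of length-biased and right-censored data. arXiv:1409.4642.

[9] Silverman, B. W. (1978). Weak and strong uniform consistency of the kernel estimate of a density and its derivatives. *Ann. Statist.* **6** 177–184.

[10] van der Vaart, A. (1994). Maximum likelihood estimation with partially censored data. *Ann. Statist.* **22** 1896–1916.

[11] Vardi, Y. (1989). Multiplicative censoring, renewal processes, deconvolution and decreasing density: Nonparametric estimation. *Biometrika* **76** 751–761.

[12] Vardi, Y. and Zhang, C.-H. (1992). Large sample study of empirical distributions in a random-multiplicative censoring model. *Ann. Statist.* **20** 1022–1039.
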